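\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Periodic water waves: a short proof]{A short proof of long-time existence for three-dimensional periodic water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ionescu and Pusateri on gravity-capillary water waves over $\T^2$. For almost every ratio of gravity to surface tension, data of size $\e$ in $H^{31}\times H^{61/2}$ generate solutions that keep this size for times of order $\e^{-5/3}$. The logarithmic loss in the original theorem is removed.

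The argument uses neither paradifferential calculus nor four-wave small divisors. It rests on (1) an energy made of time derivatives and the Hessian of the Hamiltonian, (2) a Sobolev weight that is constant on suitable annuli of bounded width, and (3) one cubic correction involving finitely many Fourier modes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The water waves system}
Consider an irrotational perfect fluid of infinite depth that fills the region $\{y<h(x,t)\}$, where $x\in\T^2=(\R/2\pi\Z)^2$. Let $g>0$ be the gravity, $\sigma>0$ the surface tension, and $\phi$ the trace of the velocity potential on the surface. The motion is governed by
\begin{equation}\label{WW}
\left\{
\begin{aligned}
\partial_th&=G(h)\phi,\\
\partial_t\phi&=-gh+\sigma\dv\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}-\frac12|\nabla\phi|^2+\frac{(G(h)\phi+\nabla h\cdot\nabla\phi)^2}{2(1+|\nabla h|^2)}.
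\end{aligned}
\right.
\end{equation}
Here $G(h)\phi=(\partial_y\psi-\nabla h\cdot\nabla_x\psi)|_{y=h}$, and $\psi$ is the finite-energy harmonic extension of $\phi$ to the fluid. By a classical result of Zakharov \cite{Zak} (see also \cite{Lannes}), the right-hand side of \eqref{WW} equals $(\delta\HH/\delta\phi,-\delta\HH/\delta h)$, where
\begin{equation}\label{Ham}
\HH=\frac12\int_{\T^2}\phi\,G(h)\phi+\frac g2\int_{\T^2}h^2+\sigma\int_{\T^2}\big(\sqrt{1+|\nabla h|^2}-1\big).
\end{equation}
The mean of $h$ is conserved, and the mean of $\phi$ does not enter the right-hand side of \eqref{WW}. We measure solutions by
\[
[h,\phi]:=\|\langle\nabla\rangle h\|_{H^{30}}+\||\nabla|^{1/2}\phi\|_{H^{30}}.
\]

\subsection{Local regularity}
The local Cauchy problem is well understood; see \cite{Wu1} for $\sigma=0$ and \cite{BG,Sch,CS,ABZ} for $\sigma>0$. We need only the following statement.

\begin{theorem}[Local theory]\label{local}
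Let $g,\sigma>0$. For each $A>0$ there are $T_A,C_A>0$ such that, whenever $\int h_0=0$ and $[h_0,\phi_0]\le A$, the system \eqref{WW} has exactly one solution in $C([0,T_A]:H^{31}\times H^{61/2})$ with data $(h_0,\phi_0)$. It satisfies $[h(t),\phi(t)]\le C_A$.
\end{theorem}

This is the standard periodic version of \cite[Theorem 1.1]{ABZ} and of the a priori bound in its proof, which are written there on $\R^d$. The papers \cite{IP,FMM} take the same local theory as their starting point. Apart from it and Zakharov's formulation, we use only textbook facts about Sobolev spaces and the Laplacian.

\subsection{Global and long-time regularity}
On $\R^2$, dispersion makes small localized solutions global. See \cite{GMS,Wu2} for gravity waves and \cite{DIPP} for $g,\sigma>0$. On a torus there is no decay, and one tries instead to exceed the local time $\e^{-1}$ by normal forms \cite{Sha} or modified energies \cite{HIT}. For one-dimensional interfaces this gives the time $\e^{-2}$ for all $g,\sigma>0$ \cite{BFF}. For almost all parameters and smooth even data it gives any power of $\e^{-1}$ \cite{BD}.

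On $\T^2$ the three-wave divisors degenerate as the largest frequency grows, so normal forms lose derivatives. Ionescu and Pusateri \cite{IP} nevertheless reached the time $\e^{-5/3}[\log(2/\e)]^{-2}$. They used a refined paralinearization, small divisor bounds for three and four waves, and up to three successive integrations by parts in time. Recently Feola, Montalto and Murgante \cite{FMM} reached the longer time $\e^{-2}$, at a sufficiently high regularity that their theorem does not specify. Their proof combines a paradifferential diagonalization, a quasi-resonant normal form and a block decomposition of the lattice.

\subsection{The main theorem}
Our aim is an elementary proof of the theorem of \cite{IP}, at the same regularity.

\begin{theorem}\label{main}
Let $\NN\subset(0,\infty)$ be the null set defined in \eqref{defN}, and let $g,\sigma>0$ with $g/\sigma\notin\NN$. Suppose that $(h_0,\phi_0)\in H^{31}(\T^2)\times H^{61/2}(\T^2)$ satisfies
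\[
[h_0,\phi_0]\le\e\le1,\qquad\int_{\T^2}h_0=0.
\]
Then \eqref{WW} has a unique solution $(h,\phi)\in C([0,T_\e]:H^{31}\times H^{61/2})$ with these data, where
\[
T_\e\gtrsim_{g,\sigma}\e^{-5/3}.
\]
Throughout $[0,T_\e]$ one has $[h(t),\phi(t)]\lesssim_{g,\sigma}\e$ and $\int_{\T^2}h(t)=0$.
\end{theorem}

The set $\NN$ is contained in the exceptional set of \cite{IP} (Remark \ref{compare}), so Theorem \ref{main} contains \cite[Theorem 1.1]{IP}. We do not recover the time $\e^{-2}$ of \cite{FMM}.

\subsection{Main ideas and their sources}
Let $U$ be the complex variable that diagonalizes the linearized system, and let $\Lambda\approx|\nabla|^{3/2}$ be the dispersion relation.

\subsubsection{Time derivatives}
A time derivative is worth $3/2$ space derivatives, so $\partial_t^{20}U$ carries the $H^{30}$ norm. This function solves the linearized Hamiltonian equation with a source, whose natural energy is $\frac12\HH''(U)[\partial_t^{20}U,\partial_t^{20}U]$. Thanks to surface tension, every derivative of $\HH$ is bounded when two of its arguments lie merely in the energy space. So no derivative is lost, and no good unknown is needed. Up to $O(\e^4)$, the energy increment is an explicit cubic sum.

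Energies built from time derivatives are classical. See \cite{Sch,CS} for free boundaries, and \cite{PTV} for the growth of Sobolev norms. A related treatment of capillary waves through the linearized flow appears in \cite{SZ}.

\subsubsection{Step weights}
Near resonance the cubic sum gains one derivative. This gain was found in \cite{DIPP,IP}; here it is read off from the cubic part of $\HH$. As in \cite{IP}, it disposes of the near-resonant interactions above the frequency $M\approx\e^{-2/3}$.

Below $M$ we avoid the worst divisors altogether. A lattice count shows that every annulus of width one contains a circle crossed by no near-resonant high-high-low interaction. We freeze the Sobolev weight between consecutive circles. Such interactions then move wave action between modes of equal weight, and their leading contribution cancels.

Weights that are constant on resonant clusters go back to Bourgain \cite{Bou}. They are used for nonlinear equations in \cite{BFM}, and clusters of this type are applied to \eqref{WW} in \cite{FMM}. What matters here is that round annuli of bounded width suffice. The weight then changes by a relative amount $O(1/|\xi|)$, which can be estimated without any commutator argument.

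\subsubsection{One normal form}
A single cubic correction now leaves the increment $O(\e^3M^{-1}+\e^4M^{1/2})=O(\e^{11/3})$. This gives the lifespan $\e^{-5/3}$.

\subsection{Organization}
Section \ref{sec2} contains two counting lemmas and the bootstrap proposition. Section \ref{sec3} treats the Hamiltonian. The basic energy is constructed in Section \ref{sec4} and corrected in Section \ref{sec5}.

\section{Notation, counting lemmas, and the bootstrap proposition}\label{sec2}

The substitution $(h,\phi)\mapsto(h,\sigma^{-1/2}\phi)(x,\sigma^{-1/2}t)$ changes the parameters to $(g/\sigma,1)$. We therefore take $\sigma=1$. Implicit constants may depend on $g$.

\subsection{Small divisors}
Let $\Lambda(r):=\sqrt{gr+r^3}$ and $\Lambda(\xi):=\Lambda(|\xi|)$. For $r\ge1$,
\[
\Lambda(r)>1,\qquad\Lambda(r)\approx r^{3/2},\qquad\Lambda'(r)\approx r^{1/2},\qquad|\Lambda''(r)|\lesssim r^{-1/2}.
\]
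A \emph{triad} consists of frequencies $\xi_1,\xi_2,\xi_3\in\Z^2\setminus\{0\}$ with $\xi_1+\xi_2+\xi_3=0$, and signs $\iota_1,\iota_2,\iota_3\in\{+,-\}$. To each triad we attach
\[
\lambda_j:=\iota_j\Lambda(\xi_j),\qquad\Phi:=\lambda_1+\lambda_2+\lambda_3,\qquad R:=\max_j|\xi_j|,\qquad k:=\min_j|\xi_j|.
\]
When estimating a symmetric function of the triad, we always order it so that
\[
R=|\xi_1|\ge|\xi_2|\ge|\xi_3|=k.
\]
Then $|\xi_2|\ge R/2$. Since $\Lambda>1$, inspection of the signs shows that
\begin{equation}\label{signs}
|\Phi|\le1\quad\Longrightarrow\quad\iota_2=\iota_3=-\iota_1,\qquad|\Phi|=|\Lambda(\xi_1)-\Lambda(\xi_2)-\Lambda(\xi_3)|.
\end{equation}
The exceptional set is
\begin{equation}\label{defN}
\NN:=\Big\{g>0:\ \inf_{\text{triads}}R^3k^3|\Phi|=0\Big\}.
\end{equation}
The next lemma is a crude version of \cite[Proposition 2.2]{IP}, with a correspondingly short proof.

\begin{lemma}\label{dioph}
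The set $\NN$ has measure zero.
\end{lemma}

\begin{proof}
Fix $B\ge1$, $\gamma\in(0,1/2)$ and ordered frequencies $\xi_1,\xi_2,\xi_3$. Let $S$ be the set of $g\in(0,B)$ for which $|\Lambda(\xi_2)+\Lambda(\xi_3)-\Lambda(\xi_1)|\le\gamma R^{-3}k^{-3}$. Suppose $S\ne\emptyset$. For $g\in S$ we have $3/2\le\Lambda(R)/\Lambda(k)\le(R/k)^{3/2}$, so $R\ge1.3\,k$. Now
\[
\partial_g\frac{\Lambda(r)}{\Lambda(R)}=\frac{\Lambda(r)}{2\Lambda(R)}\Big(\frac1{g+r^2}-\frac1{g+R^2}\Big)
\]
is nonnegative for $r=|\xi_2|$, and is $\gtrsim_Bk^{-1/2}R^{-3/2}$ for $r=k$. Hence $(\Lambda(\xi_2)+\Lambda(\xi_3))/\Lambda(\xi_1)-1$ increases at least at this rate on $(0,B)$. On $S$ its modulus is at most $\gamma R^{-9/2}k^{-3}$. Therefore $|S|\lesssim_B\gamma|\xi_1|^{-3}|\xi_3|^{-5/2}$. Summing over $\xi_1,\xi_3$ and using \eqref{signs}, we get $|\NN\cap(0,B)|\lesssim_B\gamma$. Let $\gamma\to0$.
\end{proof}

\begin{remark}\label{compare}
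Outside the exceptional set of \cite{IP} one has, by its definition, $|\Phi|\gtrsim R^{-3/2}[\log(1+R)]^{-3/2}k^{-4}$. This is $\gtrsim R^{-3}k^{-3}$, because $k\le R$. So that set contains $\NN$.
\end{remark}

\subsection{Circles that avoid the near resonances}
Given a small constant $c_0>0$, we call a triad \emph{near-resonant} if
\begin{equation}\label{near}
k\le c_0R^{1/7}\qquad\text{and}\qquad|\Phi|\le c_0k^{-4}.
\end{equation}

\begin{lemma}\label{gaps}
If $c_0=c_0(g)\in(0,1)$ is small enough, there are radii $r_m\in[m,m+1)$, $m\ge1$, with $r_1=1$ and the following property. For every near-resonant triad, the interval $J=(|\xi_2|,|\xi_1|]$ contains none of the $r_m$.
\end{lemma}

\begin{proof}
The implicit constants in this proof do not depend on $c_0$. Fix $m$, and consider the near-resonant triads for which $J$ meets $[m,m+1)$. They satisfy $m\le R<2(m+1)$ and $R\ge c_0^{-7}$. So there are none unless $m$ is large, and we may take $r_1=1$. It suffices to show that their intervals $J$ have total length less than $1$.

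By \eqref{signs} and \eqref{near}, we have $k\lesssim c_0m^{1/7}$ and $\Lambda(\xi_1)-\Lambda(\xi_2)=\Lambda(k)+O(c_0k^{-4})$. Hence
\begin{equation}\label{lengthJ}
|J|\lesssim m^{-1/2}k^{3/2}.
\end{equation}
For small $c_0$ this gives $|\xi_1|,|\xi_2|\in[m-1,m+2]$. Let $b(r):=2r/\Lambda'(r)$, so that $b(r)\approx r^{1/2}$ and $|b'(r)|\lesssim r^{-1/2}$. By Cauchy's mean value theorem, for some $r\in[m-1,m+2]$,
\[
2\,\xi_2\cdot\xi_3+k^2=|\xi_1|^2-|\xi_2|^2=b(r)\big(\Lambda(\xi_1)-\Lambda(\xi_2)\big)=b(m)\Lambda(k)+O(1+c_0m^{1/2}k^{-4}).
\]
Thus, for fixed $\xi_3$, the integer $\xi_2\cdot\xi_3$ takes $O(1+c_0m^{1/2}k^{-4})$ values. Each value confines $\xi_2$ to a line whose distance from the origin is $O((mk)^{1/2})$, hence at most $m/2$. Such a line meets the annulus $m-1\le|\xi|\le m+2$ in two segments of bounded length, and so in $O(1)$ lattice points. By \eqref{lengthJ}, the total length of the intervals is
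\[
\lesssim\sum_{0<|\xi_3|\lesssim c_0m^{1/7}}\big(m^{-1/2}|\xi_3|^{3/2}+c_0|\xi_3|^{-5/2}\big)\lesssim c_0^{7/2}+c_0.
\]
This is less than $1$ when $c_0$ is small.
\end{proof}

From now on $g\notin\NN$, $c_0$ and the radii $r_m$ are fixed.

\subsection{Function spaces and trilinear sums}
We give $\T^2$ total measure $1$ and write $f=\sum\widehat f(\xi)e^{i\xi\cdot x}$. We subtract from $\phi$ its mean, and identify the pair $(h,\phi)$ with
\[
U:=(g-\Delta)^{1/2}h+i|\nabla|^{1/2}\phi.
\]
Let $X^s$ be the \emph{real} Hilbert space of complex functions of mean zero, with norm $\|U\|_s^2:=\sum|\xi|^{2s}|\widehat U(\xi)|^2$. It corresponds to $(h,\phi)\in H^{s+1}\times H^{s+1/2}$, and $\|U\|_{30}\approx[h,\phi]$. The system \eqref{WW} becomes
\begin{equation}\label{eqU}
\partial_tU=F(U)=-i\Lambda U+N(U),
\end{equation}
where $N$ vanishes to second order at $0$. The symplectic form
\[
\omega(V,Y):=\int(h_V\phi_Y-\phi_Vh_Y)=\operatorname{Im}\int(\Lambda^{-1}\overline V)\,Y
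\]
is bounded and antisymmetric on $X^0$. Zakharov's formulation reads
\begin{equation}\label{zak}
\omega(F(U),Y)=\HH'(U)[Y].
\end{equation}

Write $V_+=V$ and $V_-=\overline V$. For a function $\mu$ on triads, set
\[
\TT_\mu(V,Y,Z):=\sum_{\text{triads}}\mu\,\widehat{V_{\iota_1}}(\xi_1)\widehat{Y_{\iota_2}}(\xi_2)\widehat{Z_{\iota_3}}(\xi_3),\qquad\TT_\mu(U):=\TT_\mu(U,U,U).
\]
If $w$ is a real radial Fourier multiplier, then applying $iw$ to the $j$-th argument multiplies $\mu$ by $i\iota_jw(\xi_j)$. In particular, applying $-i\Lambda$ multiplies it by $-i\lambda_j$. For $s\in\{29,30\}$ we have
\begin{equation}\label{tri}
|\mu|\le R^{30+s}k^{27}\quad\Longrightarrow\quad|\TT_\mu(V,Y,Z)|\lesssim\|V\|_s\|Y\|_{30}\|Z\|_{30}.
\end{equation}
To see this, use Cauchy--Schwarz for the two largest frequencies, which are both $\approx R$, and use $\sum|\xi|^{27}|\widehat f(\xi)|\lesssim\|f\|_{29}$ for the smallest.

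\subsection{The bootstrap proposition}

\begin{proposition}\label{boot}
There are $\rho_0\in(0,1)$ and $C_1\ge1$, depending only on $g\notin\NN$, with the following property. If $U\in C([0,T]:X^{30})$ solves \eqref{eqU} and
\begin{equation}\label{hyp}
\sup_{t\in[0,T]}\|U(t)\|_{30}\le\rho\le\rho_0,
\end{equation}
then, for all $t\in[0,T]$,
\begin{equation}\label{concl}
\|U(t)\|_{30}^2\le C_1\big(\|U(0)\|_{30}^2+\rho^{8/3}+T\rho^{11/3}\big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{boot}]
We have $\|U(0)\|_{30}\le C_2\e$ with $C_2=C_2(g,\sigma)$. Put $\rho:=4C_1C_2\e$. If $\e$ is below a threshold $\e_0(g,\sigma)$ and $T\le\rho^{-5/3}/(16C_1)$, then \eqref{concl} improves \eqref{hyp} to $\|U(t)\|_{30}\le\rho/2$. By Theorem \ref{local} and continuity, the solution extends uniquely up to the time $\rho^{-5/3}/(16C_1)$ and obeys \eqref{hyp} there. For $\e\in[\e_0,1]$ the assertion is Theorem \ref{local} with $A=1$.
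\end{proof}

It remains to prove Proposition \ref{boot}.

\section{The Hamiltonian and its cubic part}\label{sec3}

\subsection{Analyticity}
The analyticity of $G(h)$ is well known, and the flattening argument below is in the spirit of \cite{NR,BMV}. We give the proof because we need the bound \eqref{tworough}, in which two arguments are rough.

\begin{lemma}\label{analytic}
(i) For each $s\ge0$, the map $F$ is analytic from a neighborhood of $0$ in $X^{s+3/2}$ into $X^s$.

(ii) Near $0$ in $X^2$ we have $\HH(U)=\sum_{m\ge2}\HH_m[U,\dots,U]$. Here $\HH_2[U,U]=\frac12\|U\|_0^2$, and the $\HH_m$ are symmetric $m$-linear forms with
\begin{equation}\label{tworough}
|\HH_m[V_1,\dots,V_m]|\le C^m\|V_1\|_0\|V_2\|_0\prod_{j\ge3}\|V_j\|_2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: a series for the potential.} Let $\Omega:=\T^2\times(-\infty,0)$. For functions on $\Omega$, $\nabla$ denotes the full gradient. For $f$ of mean zero put $f^\sharp:=e^{y|\nabla_x|}f$, so that
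\[
\|\nabla f^\sharp\|_{H^r(\Omega)}\lesssim_r\|f\|_{H^{r+1/2}(\T^2)},\qquad r\ge0.
\]
For $r\ge2$ the space $H^r(\Omega)$ is an algebra contained in $L^\infty$, and it acts by multiplication on $H^{r'}(\Omega)$ for $0\le r'\le r$.

If $\nabla h^\sharp$ is small in $H^2(\Omega)$, the map $(x,y)\mapsto(x,y+h^\sharp)$ is a diffeomorphism from $\Omega$ onto the fluid. The pullback $\Psi$ of $\psi$ satisfies $\dv((I+\ba)\nabla\Psi)=0$ and $\Psi|_{y=0}=\phi$, where
\[
I+\ba=\begin{pmatrix}(1+\partial_yh^\sharp)I_2&-\nabla_xh^\sharp\\[2pt]-(\nabla_xh^\sharp)^{T}&\dfrac{1+|\nabla_xh^\sharp|^2}{1+\partial_yh^\sharp}\end{pmatrix}.
\]
The matrix $\ba$ is a power series in $\nabla h^\sharp$ without constant term. The function $G(h)\phi$ is the trace on $\{y=0\}$ of the last component of $(I+\ba)\nabla\Psi$.

Let $\Pi$ be the orthogonal projection in $L^2(\Omega;\R^3)$ onto the gradients of functions that vanish on $\{y=0\}$. By elliptic regularity for the flat Dirichlet problem, $\Pi$ is bounded on $H^r(\Omega)$ for each $r\ge0$. We have $\Pi(I+\ba)\nabla\Psi=0$ and $\Pi\nabla\Psi=\nabla\Psi-\nabla\phi^\sharp$. Hence $(I+\Pi\ba)\nabla\Psi=\nabla\phi^\sharp$, that is,
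\begin{equation}\label{neumann}
\nabla\Psi=\sum_{j\ge0}(-\Pi\ba)^j\nabla\phi^\sharp.
\end{equation}

\textbf{Step 2: proof of (i).} If $U$ is small in $X^{s+3/2}$, then $\nabla h^\sharp$ is small in $H^{s+2}(\Omega)$ and $\nabla\phi^\sharp\in H^{s+3/2}(\Omega)$. So \eqref{neumann} converges in $H^{s+3/2}(\Omega)$. Taking the trace, $G(h)\phi$ is analytic with values in $H^{s+1}(\T^2)$.

In the second equation of \eqref{WW} we have $\nabla\phi\in H^{s+1}$ and $\nabla h\in H^{s+3/2}$. The latter space is an algebra acting on $H^{s+1}$ and on $H^{s+1/2}$, and $H^{s+1}\cdot H^{s+1}\subset H^{s+1/2}$ on $\T^2$. So the right-hand side of that equation is analytic with values in $H^{s+1/2}$.

\textbf{Step 3: proof of (ii).} The potential energy is $\frac g2\int h^2$ plus the integral of a power series in $\nabla h$. Its terms obey \eqref{tworough}, since $\|h\|_{H^1}\lesssim\|U\|_0$ and $\|\nabla h\|_{L^\infty}\lesssim\|U\|_2$. By Green's formula and \eqref{neumann}, twice the kinetic energy is
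\[
\int_\Omega(I+\ba)\nabla\Psi\cdot\nabla\phi^\sharp=\int_\Omega|\nabla\phi^\sharp|^2+\sum_{j\ge0}\int_\Omega\ba(-\Pi\ba)^j\nabla\phi^\sharp\cdot\nabla\phi^\sharp.
\]
Expand $\ba$ in powers of $\nabla h^\sharp$. The part of degree $m$ is a linear combination of integrals
\[
\int_\Omega f_1S_1\big(f_2S_2(\cdots f_{m-1}S_{m-1}f_m)\big),
\]
and the moduli of the coefficients add up to at most $C^m$. Each $f_i$ is a component of $\nabla h^\sharp$ or $\nabla\phi^\sharp$, and each $S_i$ is the identity or an entry of $\Pi$. The operators $S_i$ and $S_i^*$ are bounded on $L^2(\Omega)$ and on $H^2(\Omega)$. Given any two positions $i<j$, rewrite the integral as
\[
\int_\Omega wf_i\,S_i\big(f_{i+1}\cdots S_{j-1}(f_jw')\big),\qquad w=S_{i-1}^*(f_{i-1}\cdots S_1^*f_1),\quad w'=S_j(f_{j+1}\cdots S_{m-1}f_m),
\]
where $w=1$ if $i=1$ and $w'=1$ if $j=m$. The algebra property of $H^2$ bounds $w$ and $w'$ in $L^\infty$. So the integral is at most $C^m\|f_i\|_{L^2}\|f_j\|_{L^2}\prod_{l\ne i,j}\|f_l\|_{H^2}$. Finally, $\nabla h^\sharp$ and $\nabla\phi^\sharp$ are bounded in $H^r(\Omega)$ by $C\|U\|_r$ for $r=0,2$. Symmetrizing gives \eqref{tworough}.
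\end{proof}

Consequently, for $U$ small in $X^2$, each derivative $\HH^{(l)}(U)$ extends to a bounded form with any two arguments in $X^0$ and the others in $X^2$. (For $l=1$, it is bounded on $X^0$.) In this norm it depends analytically on $U$. By density, \eqref{zak} holds for all such $U$ and all $Y\in X^0$.

\subsection{The cubic symbol}
The kinetic energy is quadratic in $\phi$ and the potential energy is even in $h$. So the cubic part of $\HH$ is linear in $h$, and the quadratic terms in the second equation of \eqref{WW} identify it as $\frac12\int h\big(|\nabla\phi|^2-(|\nabla|\phi)^2\big)$. With $\nu(\xi):=(g+|\xi|^2)^{1/2}$ we have
\[
\widehat h(\xi)=\sum_{\iota=\pm}\frac{\widehat{U_\iota}(\xi)}{2\nu(\xi)},\qquad\widehat\phi(\xi)=\sum_{\iota=\pm}\frac{\iota\Lambda(\xi)\widehat{U_\iota}(\xi)}{2i\nu(\xi)|\xi|}.
\]
Substituting and symmetrizing, we find, with $e_j:=\xi_j/|\xi_j|$,
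\begin{equation}\label{tau}
\HH'''(0)=\TT_\tau,\qquad\tau:=\frac1{8\nu(\xi_1)\nu(\xi_2)\nu(\xi_3)}\sum_{i<j}\lambda_i\lambda_j(1+e_i\cdot e_j).
\end{equation}
The second bound in the next lemma is our form of the depletion observed in \cite{DIPP,IP}.

\begin{lemma}\label{symbol}
On every triad,
\begin{equation}\label{taubounds}
|\tau|\lesssim\frac{k^{1/2}}{R^{1/2}}\qquad\text{and}\qquad|\tau|\lesssim\frac{k+|\Phi|}{R}.
\end{equation}
\end{lemma}

\begin{proof}
The denominator in \eqref{tau} is $\approx R^2k$. The sum equals
\[
\lambda_1\lambda_2(1+e_1\cdot e_2)+\lambda_2\lambda_3(e_1+e_2)\cdot e_3+\lambda_3(\lambda_1+\lambda_2)+\lambda_3(\lambda_1-\lambda_2)\,e_1\cdot e_3.
\]
We have $|e_1+e_2|\le2k/R$ and $1+e_1\cdot e_2=\frac12|e_1+e_2|^2$. So the first two terms are $O(Rk^2)$. The last two are $O(k^{3/2}R^{3/2})$, which proves the first bound.

For the second bound, note that $|\lambda_1+\lambda_2|\ge\Lambda(\xi_1)-\Lambda(\xi_2)\gtrsim R^{1/2}(|\xi_1|-|\xi_2|)$. Since $|\xi_2|^2=|\xi_1|^2+2\xi_1\cdot\xi_3+k^2$, it follows that
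\[
|e_1\cdot e_3|\le\frac{|\xi_1|-|\xi_2|}{k}+\frac k{2R}\lesssim\frac{|\lambda_1+\lambda_2|}{kR^{1/2}}+\frac kR.
\]
Hence the last two terms are $O(Rk^{1/2}|\lambda_1+\lambda_2|+Rk^2)$. To conclude, use $|\lambda_1+\lambda_2|\lesssim|\Phi|+k^{3/2}$.
\end{proof}

Write $N=N_2+N_3$, where $N_2$ is the quadratic part. The quadratic terms of \eqref{zak} give
\begin{equation}\label{N2}
\omega(N_2(U),Y)=\tfrac12\TT_\tau(U,U,Y).
\end{equation}
Thus $N_2$ is a bilinear multiplier whose symbol is $O(\Lambda(\xi_3)|\tau|)$, where $\pm\xi_3$ is the output frequency and the triad is not ordered. By \eqref{taubounds},
\[
|\xi_3|^{29}\Lambda(\xi_3)|\tau|\lesssim\max(|\xi_1|,|\xi_2|)^{30}\min(|\xi_1|,|\xi_2|)^{1/2}.
\]
Young's inequality for $N_2$, and Lemma \ref{analytic}(i) for $N_3$, show that under \eqref{hyp}
\begin{equation}\label{Nbounds}
\|N_2(U)\|_{29}\lesssim\rho^2,\qquad\|N_3(U)\|_{28.5}\lesssim\rho^3.
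\end{equation}

\section{Energy estimates I: time derivatives}\label{sec4}

For the rest of the paper, $U$ is as in Proposition \ref{boot} and $\rho_0$ is small. We set $n:=20$ and $U^{(a)}:=\partial_t^aU$. We begin with an abstract energy identity.

\begin{lemma}\label{linear}
Let $\cA(t)$ be bounded symmetric bilinear forms on $X^0$, and let $f(t)$ be bounded linear forms on $X^0$, both $C^1$ in $t$ in norm. Suppose that $V\in C([0,T]:X^0)$ satisfies
\[
\frac d{dt}\omega(V,Y)=\cA[V,Y]+f[Y]\qquad\text{for every fixed }Y\in X^0.
\]
Then, with dots denoting time derivatives,
\[
\frac d{dt}\Big(\frac12\cA[V,V]+f[V]\Big)=\frac12\dot\cA[V,V]+\dot f[V].
\]
\end{lemma}

\begin{proof}
If $V\in C^1([0,T]:X^0)$, take $Y=\dot V(t)$ in the equation at time $t$. Since $\omega$ is antisymmetric, $\cA[V,\dot V]+f[\dot V]=0$, which is the claim.

In general, let $\chi_\delta$ be a standard mollifier in $t$. Then $\chi_\delta*V$ solves the same equation with $f$ replaced by $\chi_\delta*f+f_\delta$, where
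\[
f_\delta(t):=\int\chi_\delta(t-t')\big(\cA(t')-\cA(t)\big)[V(t'),\cdot\,]\,dt'.
\]
We have $f_\delta\to0$ in $C^1_{\rm loc}(0,T)$. Indeed, $\int\dot\chi_\delta(t-t')(t'-t)\,dt'=1$, so $\dot f_\delta\to\dot\cA[V,\cdot\,]-\dot\cA[V,\cdot\,]=0$ locally uniformly. Apply the first case and let $\delta\to0$.
\end{proof}

\begin{proposition}\label{energy}
There is a function $E\in C^1([0,T])$ such that
\begin{equation}\label{E}
E=\frac12\|\Lambda^{20}U\|_0^2+O(\rho^3),\qquad\dot E=\frac i6\TT_{\tau Q}(U)+O(\rho^4).
\end{equation}
Here $Q$ is a fixed symmetric polynomial in $\lambda_1,\lambda_2,\lambda_3$, and
\begin{equation}\label{Q}
|Q|\lesssim R^{60}k^{3/2},\qquad Q=\lambda_1^{41}+\lambda_2^{41}+\lambda_3^{41}+\Phi\widetilde Q,\qquad|\widetilde Q|\lesssim R^{60}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the time derivatives.} Define $F_0(U):=U$ and $F_{a+1}(U):=F_a'(U)F(U)$. By Lemma \ref{analytic}(i) and induction, for each $s\ge0$ the map $F_a$ is analytic from a neighborhood of $0$ in $X^{s+3a/2}$ into $X^s$. It satisfies $F_a(0)=0$ and $F_a'(0)=(-i\Lambda)^a$. Hence, for $0\le a\le n$,
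\begin{equation}\label{Ua}
U^{(a)}=F_a(U)\in C([0,T]:X^{30-3a/2}),\qquad\|U^{(a)}-(-i\Lambda)^aU\|_{30-3a/2}\lesssim\rho^2.
\end{equation}
In particular, $U^{(a)}$ is $O(\rho)$ in $X^0$ for $a\le20$, and in $X^2$ for $a\le18$.

\textbf{Step 2: the energy.} Consider the linear forms
\begin{equation}\label{terms}
\HH^{(l+1)}(U)[U^{(a_1)},\dots,U^{(a_l)},\cdot\,],\qquad1\le a_i\le n,\qquad a_1+\dots+a_l\le n+1.
\end{equation}
At most one index $a_i$ exceeds $10$. Place the factor with the largest index in $X^0$ and the other factors in $X^2$. By Lemma \ref{analytic}(ii), the form \eqref{terms} is then bounded on $X^0$, with norm $O(\rho^l)$, and is continuous in $t$. If all $a_i\le n-1$, it is $C^1$ in $t$, and the chain rule applies.

We may therefore differentiate the identity $\omega(U^{(1)},Y)=\HH'(U)[Y]$ in time $n$ times. This gives
\[
\frac d{dt}\omega(U^{(n)},Y)=\HH''(U)[U^{(n)},Y]+f[Y],\qquad f=\frac12\sum_{a=1}^{n-1}\binom na\HH'''(U)[U^{(a)},U^{(n-a)},\cdot\,]+f_3,
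\]
where $f_3$ is a linear combination of terms \eqref{terms} with $l\ge3$ and $\sum a_i=n$. All indices in $f$ are at most $n-1$, so $f$ is $C^1$. Set
\[
E:=\frac12\HH''(U)[U^{(n)},U^{(n)}]+f[U^{(n)}].
\]
The first formula in \eqref{E} follows from \eqref{Ua} and Lemma \ref{analytic}(ii). By Lemma \ref{linear},
\[
\dot E=\frac12\HH'''(U)[U^{(1)},U^{(n)},U^{(n)}]+\dot f[U^{(n)}].
\]
This is a linear combination of forms \eqref{terms} with $l\ge2$, evaluated at $U^{(n)}$. Those with $l\ge3$ are $O(\rho^4)$. In those with $l=2$ we replace $\HH'''(U)$ by $\TT_\tau$ and each $U^{(a)}$ by $(-i\Lambda)^aU$, at a cost of $O(\rho^4)$. Since $(-i)^{2n+1}=-i$, we obtain $\dot E=-\frac i2\TT_{\tau q}(U)+O(\rho^4)$, where
\[
q:=\lambda_1\lambda_2^n\lambda_3^n+(\lambda_1+\lambda_2)\big[(\lambda_1+\lambda_2)^n-\lambda_1^n-\lambda_2^n\big]\lambda_3^n.
\]
As $\tau$ is symmetric, \eqref{E} holds with $Q:=-\frac12\sum_{\pi\in S_3}q\circ\pi$.

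\textbf{Step 3: the polynomial.} The polynomial $Q$ is homogeneous of degree $41$ and has degree at most $20$ in each variable. So every monomial contains $\lambda_3$, which gives $|Q|\lesssim R^{60}k^{3/2}$. On the plane $\lambda_1+\lambda_2+\lambda_3=0$,
\[
q=-\lambda_3^{2n+1}+\big(\lambda_1\lambda_2^n\lambda_3^n+\lambda_1^n\lambda_3^{n+1}+\lambda_2^n\lambda_3^{n+1}\big).
\]
The bracket has the same symmetrization as $\lambda_2^n\lambda_3^n(\lambda_1+\lambda_2+\lambda_3)$, which vanishes on that plane. So $Q-\sum\lambda_j^{41}$ is divisible by $\Phi$, and the quotient $\widetilde Q$ is homogeneous of degree $40$.
\end{proof}

\section{Energy estimates II: step weights and the cubic correction}\label{sec5}

\subsection{The weight}
Let $M:=\lceil\rho^{-2/3}\rceil$. Implicit constants below do not depend on $M$. With the radii of Lemma \ref{gaps}, define
\[
W(\xi):=\begin{cases}\Lambda(r_m)^{41}&\text{if }r_m\le|\xi|<r_{m+1}\text{ and }1\le m<M,\\ \Lambda(\xi)^{41}&\text{if }|\xi|\ge r_M,\end{cases}\qquad d:=W-\Lambda^{41}.
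\]
Since $r_{m+1}-r_m\le2$, we have
\begin{equation}\label{d}
W\approx\Lambda^{41},\qquad|d(\xi)|\lesssim|\xi|^{60.5}\,\mathbf 1_{|\xi|<r_M}\lesssim M^{1/2}|\xi|^{60}.
\end{equation}
We add to $E$ the finite sum
\[
D:=\frac12\sum_\xi\frac{d(\xi)}{\Lambda(\xi)}|\widehat U(\xi)|^2.
\]
By \eqref{E} and \eqref{d},
\begin{equation}\label{equiv}
E+D=\frac12\sum_\xi\frac{W(\xi)}{\Lambda(\xi)}|\widehat U(\xi)|^2+O(\rho^3),\qquad\sum_\xi\frac{W(\xi)}{\Lambda(\xi)}|\widehat U(\xi)|^2\approx\|U\|_{30}^2.
\end{equation}

The linear flow preserves $D$, so $\dot D=\omega(N(U),Y)$ with $\widehat Y(\xi)=i\,d(\xi)\widehat U(\xi)$. Since $|d|/\Lambda\lesssim M^{1/2}|\xi|^{58.5}$, the contribution of $N_3$ is
\[
\lesssim M^{1/2}\|N_3(U)\|_{28.5}\|U\|_{30}\lesssim M^{1/2}\rho^4.
\]
The contribution of $N_2$ is given by \eqref{N2}. Symmetrizing it and adding \eqref{E}, we obtain
\begin{equation}\label{ED}
\frac d{dt}(E+D)=\frac i6\TT_p(U)+O(M^{1/2}\rho^4).
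\end{equation}
By \eqref{Q}, the symmetric symbol $p$ can be written in two ways:
\begin{equation}\label{p}
p=\tau\Big(Q+\sum_{j=1}^3\iota_jd(\xi_j)\Big)=\tau\Big(\sum_{j=1}^3\iota_jW(\xi_j)+\Phi\widetilde Q\Big).
\end{equation}

\subsection{Division by the phase}
The symbol $p$ is either small or safely divisible by $\Phi$.

\begin{lemma}\label{alternative}
There is $C_*=C_*(g)$ such that every triad satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $|p|\le C_*M^{-1}R^{60}k^{27}$;
\item[(b)] $R\le4M^2$ and $|p|\le C_*M^{1/2}R^{59}k^{27}|\Phi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in \eqref{p}, with \eqref{Q} and \eqref{d}, gives
\begin{align}
|p|&\lesssim M^{1/2}|\tau|R^{60}k^{3/2}&&\text{on every triad},\label{p1}\\
|p|&\lesssim|\tau|R^{60}k^{3/2}&&\text{if }|\xi_2|\ge r_M.\label{p2}
\end{align}
For \eqref{p2} we used that $d(\xi_1)=d(\xi_2)=0$ and $|d(\xi_3)|\lesssim k^{60.5}$. We distinguish four cases.

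\emph{Case 1: $R>4M^2$.} Then $|\xi_2|>2M^2\ge r_M$. The first bound in \eqref{taubounds} gives $|\tau|\lesssim k^{1/2}/M$, so \eqref{p2} yields (a).

\emph{Case 2: $R\le4M^2$ and the triad is not near-resonant.} Either $|\Phi|>c_0k^{-4}$, or $R<(k/c_0)^7$. In the latter case $|\Phi|\gtrsim R^{-3}k^{-3}\gtrsim k^{-24}$, because $g\notin\NN$. In both cases the second bound in \eqref{taubounds} gives $|\tau|\lesssim k^{25}|\Phi|/R$, so \eqref{p1} yields (b).

\emph{Case 3: the triad is near-resonant and $|\xi_2|\ge r_M$.} The second bound in \eqref{taubounds} gives $|\tau|\lesssim k/R\le k/M$, so \eqref{p2} yields (a).

\emph{Case 4: the triad is near-resonant and $|\xi_2|<r_M$.} By Lemma \ref{gaps}, the numbers $|\xi_1|$ and $|\xi_2|$ lie in the same interval $[r_m,r_{m+1})$, with $m<M$. So $R\le4M^2$ and $W(\xi_1)=W(\xi_2)$. Also $\iota_1=-\iota_2$, by \eqref{signs}. The second formula in \eqref{p} therefore reduces to
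\[
p=\tau\big(\iota_3W(\xi_3)+\Phi\widetilde Q\big).
\]
Since $k\le R^{1/7}$ and $|\Phi|\gtrsim R^{-6}$, we have $W(\xi_3)\lesssim k^{61.5}\le R^9\lesssim R^{15}|\Phi|$. With $|\tau|\lesssim k/R$ and $|\widetilde Q|\lesssim R^{60}$, this gives $|p|\lesssim kR^{59}|\Phi|$, and hence (b).
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
Define the symmetric symbol $c$ to be $0$ on the triads that satisfy (a), and $p/\Phi$ on the others. By Lemma \ref{alternative}, $c$ is supported in the finite set $\{R\le4M^2\}$, and
\begin{equation}\label{c}
|c|\lesssim M^{1/2}R^{59}k^{27},\qquad|p-\Phi c|\lesssim M^{-1}R^{60}k^{27}.
\end{equation}
Our final energy is
\[
\mathcal E:=E+D+\frac16\TT_c(U).
\]
Let $P$ be the Fourier projection onto $|\xi|\le4M^2$. From \eqref{eqU} and \eqref{ED},
\[
\dot{\mathcal E}=\frac i6\TT_{p-\Phi c}(U)+\frac12\TT_c(PN(U),U,U)+O(M^{1/2}\rho^4).
\]
By \eqref{Nbounds},
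\[
\|PN(U)\|_{29}\le\|N_2(U)\|_{29}+2M\|N_3(U)\|_{28.5}\lesssim\rho^2+M\rho^3\lesssim\rho^2.
\]
The trilinear estimate \eqref{tri} and the bounds \eqref{c} now give
\[
|\dot{\mathcal E}|\lesssim M^{-1}\rho^3+M^{1/2}\rho^4\lesssim\rho^{11/3},\qquad|\TT_c(U)|\lesssim M^{1/2}\rho^3\lesssim\rho^{8/3}.
\]
Integrating in time and using \eqref{equiv}, we obtain \eqref{concl}. This proves Proposition \ref{boot}, and with it Theorem \ref{main}.\qed

\end{document}
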